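\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\relint}{\operatorname{relint}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exmpl}[equation]{Example}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}

\begin{document}

\title{Optimal Lipschitz estimates on polyhedral spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We bound the gradient of a weakly concave function on a balanced
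  polyhedral space, with optimal constants that do not depend on the
  combinatorics of the space. We also approximate these functions by
  piecewise affine ones, and we determine the polyhedral spaces on which all
  concave functions are locally Lipschitz continuous.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of the regularity of concave functions comes from one elementary
inequality. If $f$ is concave on a convex open subset $U\subset\R^n$, then
wherever it is differentiable
\begin{equation}\label{eq:classical}
  |\nabla f(x)|\le \frac{f(x)-\inf_U f}{d(x,\R^n\setminus U)}.
\end{equation}
In this article we find the exact form that this inequality takes on a
balanced polyhedral space.

Such a space $X$ is glued from $n$-dimensional polyhedra $\sigma$. It comes
with a map $\iota$ to a Euclidean space that is affine and injective on each
of them, and with positive weights $b(\sigma)$ that are in equilibrium along
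the faces of codimension one. Tropical varieties are the main examples.
Botero, Burgos Gil and Sombra \cite{BBS} defined strongly concave, concave
and weakly concave functions on these spaces, the last class being the
largest. Their main result \cite[Theorem~6.18]{BBS} says that, for a compact
subset $K$ of an open subset $U\subset X$, there is a constant $C$ such that
\begin{equation}\label{eq:BBS}
  \Lip_K(f)\le C\,\|f\|_{C^0(U)}
\end{equation}
for every weakly concave function $f$ on $U$. The constant comes from an
induction on the faces of a regular subdivision, based on an estimate of
Boucksom, Favre and Jonsson \cite{BFJ}. It is not explicit, and it depends on
the size and shape of the polyhedra.

More recently, Botero, Mazzon and Pille-Schneider \cite{BMP} and Amini,
Piquerez and Wu \cite{APW} proved equicontinuity and compactness theorems for
plurisubharmonic functions on a fixed tropical variety, and applied them to
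Monge--Amp\`ere equations. Up to sign, their functions correspond to the
smaller class of concave functions. As far as we know, neither the best
constant nor a constant independent of the polyhedral complex was available.

We show that only the mass of the space matters. Let $\mu$ be the volume
measure of $X$ weighted by $b$, let $d$ be the path metric and let $\omega_n$
be the volume of the unit ball of $\R^n$. Suppose that $X$ has finitely many
polyhedra. Then the mass lying over a ball of large radius $R$ is asymptotic
to $\Theta\,\omega_nR^n$ for a number $\Theta$, the \emph{density} of $X$. Our
main result (Theorem~\ref{thm:main}) is that every weakly concave function on
$U$ satisfies
\begin{equation}\label{eq:intromain}
  |\nabla f(x)|\le \Big(\frac{2\,\Theta}{b(x)}-1\Big)\,
  \frac{f(x)-\inf_U f}{d(x,X\setminus U)}
\end{equation}
almost everywhere, and that
\begin{displaymath}
  \Lip_K(f)\le \Big(\frac{2\,\Theta}{\min b}-1\Big)\,
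  \frac{\max_Kf-\inf_U f}{d(K,X\setminus U)}.
\end{displaymath}
For $X=\R^n$ this gives back \eqref{eq:classical}. The factor in
\eqref{eq:intromain} is optimal in every dimension and for every value of
$\Theta/b(x)$, even for strongly concave functions (Example~\ref{exm:sharp}).
On a tropical variety it is bounded in terms of the multidegrees alone
(Example~\ref{exm:tropical}).

There are also local estimates, which need no finiteness hypothesis. For
almost every $x$ and every ball $B(x,r)$ that is relatively compact in $U$, we
prove that
\begin{equation}\label{eq:introint}
  b(x)\,|\nabla f(x)|\le \frac{n+1}{\omega_{n-1}\,r^{n+1}}
  \int_{B(x,r)}\max(f(x)-f,0)\,d\mu
\end{equation}
(Theorem~\ref{thm:integral}). Here the constant is the same for all spaces of
dimension $n$, and equality holds for affine functions on $\R^n$. A variant
allows us to replace the sup-norm in \eqref{eq:BBS} by the $L^1$-norm
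(Corollary~\ref{cor:L1}). Moreover, \eqref{eq:intromain} holds on a ball with
the density of that ball if the number $2$ is replaced by $2\sqrt n$
(Theorem~\ref{thm:local}), and this yields a Harnack inequality. For this last
estimate we do not find the best constant, but we show that its order
$\sqrt n$ is the right one.

To prove \eqref{eq:introint} we show that weakly concave functions are locally
uniform limits of weakly concave, locally piecewise affine functions
(Theorem~\ref{thm:approx}). The approximation problem was raised in
\cite[Remark~5.15]{BBS} both for concave and for weakly concave functions. For
the former, regularization theorems are proved in \cite[Theorem~A]{APW} and,
under a regularity hypothesis, in \cite{BMP}. Here we settle the latter.

Finally, concave functions make sense without a balancing condition, and one
may ask which hypothesis \eqref{eq:BBS} really needs for them. We show that
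the total concavity of Bieri and Groves \cite{BG} is necessary and sufficient
(Theorem~\ref{thm:unbalanced}). It is strictly weaker than the local
balanceability assumed in \cite{BBS}.

Several classical ideas enter the proofs. We use the monotonicity formula,
known for stationary varifolds \cite{All} and for positive closed
supercurrents \cite{Lag}; see \cite{Ber} for the link between these settings.
The proof of \eqref{eq:introint} is a computation of Lelong--Jensen type,
compare with \cite{EZ}. We also use Minty's method for extending monotone maps
\cite{Min} and Richberg's method for gluing local approximations \cite{Ric}.

The plan is the following. Section~\ref{sec:weak} fixes the notation and
isolates the properties of weakly concave functions that we need. In
Section~\ref{sec:mass} we cut a balanced polyhedral space down to a curve and
show that this does not increase the density, which is the key step. In
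Section~\ref{sec:lip} we deduce the Lipschitz estimates by potential theory on
that curve. Sections~\ref{sec:approx} and~\ref{sec:int} contain the
approximation theorem and the integral estimates, and Section~\ref{sec:unbal}
deals with spaces that are not balanced.

\section{Weakly concave functions}\label{sec:weak}

In this section we recall the setting of \cite{BBS}. We denote by $X$ a
Euclidean polyhedral space and by $U$ an open subset of it. Thus $X$ has a
locally finite polyhedral complex $\Pi$ and a map $\iota\colon X\to E$ to a
Euclidean affine space that is affine and injective on each polyhedron. We
regard $E$ as a vector space by choosing an origin, which we move whenever it
is convenient. We identify each polyhedron with its image, and write $|y|$ for
$|\iota(y)|$. For $\sigma\in\Pi$ we denote by $E_\sigma$ the vector subspace
parallel to $\sigma$ and by $P_\sigma$ the orthogonal projection onto it. If
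$\tau$ is a facet of $\sigma$, then $v_{\sigma\setminus\tau}\in E_\sigma$ is
the inner unit normal of $\sigma$ along $\tau$.

The distance $d(x,y)\in[0,+\infty]$ is the infimum of the lengths of the
polygonal paths in $X$ from $x$ to $y$, and $\Lip_K$ is the Lipschitz constant
on $K$ with respect to $d$. We write $\B_R\subset E$ for the open ball of
radius $R$ around the origin, and $V\Subset U$ when $V$ has compact closure
contained in $U$. We set $\omega_0=1$.

A $k$-dimensional \emph{Minkowski weight} on $U$ is a real function $c$ on the
$k$-dimensional polyhedra meeting $U$ such that
\begin{equation}\label{eq:bal}
  \sum_{\sigma\succ\tau}c(\sigma)\,v_{\sigma\setminus\tau}=0
\end{equation}
for every $(k-1)$-dimensional polyhedron $\tau$ meeting $U$. If $c\ge0$, its
\emph{mass} is the measure $\mu_c=\sum_\sigma c(\sigma)\vol_k|_\sigma$ on $U$.
The subset $U$ is \emph{balanced} if $X$ has pure dimension $n\ge1$ and we are
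given an $n$-dimensional Minkowski weight $b>0$ on $U$. We then set
$\mu=\mu_b$, and $b(x)=b(\sigma)$ for $x\in\relint(\sigma)$. If $g$ is a
piecewise affine function on $U$ then, on a subdivision where $g$ is defined,
the formula
\begin{displaymath}
  (g\cdot b)(\tau)=-\sum_{\sigma\succ\tau}b(\sigma)\,
  \langle\nabla (g|_\sigma),v_{\sigma\setminus\tau}\rangle
\end{displaymath}
gives a Minkowski weight of dimension $n-1$ \cite[Proposition~3.19]{BBS}.

A \emph{polyhedral convex combination} in $U$ is a convex combination
$\iota(x)=\sum_i\nu_i\,\iota(x_i)$ such that, for some polyhedral complex on
$X$, the point $x$ lies in a polyhedron $\tau$ and each $x_i$ lies in a
polyhedron $\sigma_i\subset U$ having $\tau$ as a face. A function
$f\colon U\to\R$ is \emph{concave} if $f(x)\ge\sum_i\nu_if(x_i)$ for all of
them. When $U$ is balanced, $f$ is \emph{weakly concave} if this inequality
holds for the \emph{balanced} combinations. These are the ones for which the
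$\sigma_i$ are the different polyhedra having $\tau$ as a facet, and $\nu_i$
times the distance from $x_i$ to the affine span of $\tau$ equals
$c(\sigma_i)$, for a positive linear combination $c$ of products of $b$ with
concave piecewise affine functions \cite[Definitions~5.1 and~5.5]{BBS}.

We will work with a class that only involves the case when $c$ is a multiple
of $b$.

\begin{defn}\label{def:W}
  Let $U$ be balanced. We denote by $\cW(U)$ the set of continuous functions
  $f\colon U\to\R$ such that
  \begin{enumerate}
  \item\label{W1} $f$ is concave on every segment contained in $\sigma\cap U$,
    for every $\sigma\in\Pi$,
  \item\label{W2} for every $\tau\in\Pi$ of dimension $n-1$, every
    $x\in U\cap\relint(\tau)$ and all vectors
    $u_\sigma\in v_{\sigma\setminus\tau}+E_\tau$ with
    $\sum_{\sigma\succ\tau}b(\sigma)u_\sigma=0$, we have for small $t>0$
    \begin{displaymath}
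      \sum_{\sigma\succ\tau}b(\sigma)\,\big(f(x+t\,u_\sigma)-f(x)\big)\le0,
    \end{displaymath}
    the point $x+t\,u_\sigma$ being taken in $\sigma$.
  \end{enumerate}
\end{defn}

\begin{prop}\label{prop:W}
  Let $U$ be balanced.
  \begin{enumerate}
  \item Every weakly concave function on $U$ lies in $\cW(U)$.
  \item Belonging to $\cW(U)$ is a local condition. This set is a convex cone,
    it is closed under finite minima and locally uniform limits, and it
    contains the pullbacks of the concave functions $E\to\R$.
  \item If $g\in\cW(U)$ is piecewise affine, then $g\cdot b\ge0$. The locally
    piecewise affine elements of $\cW(U)$ are weakly concave.
  \end{enumerate}
\end{prop}

\begin{proof}
  A weakly concave function is continuous \cite[Theorem~6.2]{BBS}, and it is
  concave on each polyhedron contained in $U$ of any subdivision
  \cite[Proposition~5.10]{BBS}. This gives the first condition of
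  Definition~\ref{def:W}. After subdividing around $x$, the points
  $x+tu_\sigma$ with coefficients proportional to $b(\sigma)$ form a balanced
  combination centered at $x$. This gives the second one and proves (1).

  By the first condition, the difference quotients $(f(x+tu_\sigma)-f(x))/t$
  are nonincreasing in $t$. So the inequality in the second condition holds as
  long as the segments $[x,x+tu_\sigma]$ stay in $\sigma\cap U$, and therefore
  it passes to limits. The rest of (2) is immediate.

  An $(n-1)$-dimensional polyhedron of a subdivision of $\Pi$ has its relative
  interior inside that of a polyhedron of $\Pi$ of dimension $n$ or $n-1$. The
  two conditions give $g\cdot b\ge0$ in these two cases. Now (3) follows
  because a piecewise affine function with $g\cdot b\ge0$ is weakly concave,
  and weak concavity is local \cite[Propositions~5.7 and~5.13]{BBS}.
\end{proof}

We will see in Corollary~\ref{cor:equal} that all the elements of $\cW(U)$ are
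weakly concave.

\begin{rem}\label{rem:polytopes}
  Let $K\subset U$ be compact. After cutting $\Pi$ by a fine cubical grid
  of~$E$, the polyhedra meeting $K$ are finitely many polytopes contained in
  $U$, and their union $K'$ is a neighborhood of $K$. Short paths that start
  in $K$ stay in $K'$. Hence, if a function $f$ is bounded by $M$ and
  $M$-Lipschitz on each of these polytopes, then $\Lip_K(f)\le CM$ with $C$
  independent of $f$.

  A function $f\in\cW(U)$ is locally Lipschitz in the interior of each
  $n$-dimensional polyhedron $\sigma$, by concavity, and it is continuous up
  to the boundary. So a bound for $|\nabla f|$ almost everywhere on a convex
  subset of $\sigma\cap U$ of dimension $n$ is a bound for the Lipschitz
  constant on that subset. The same applies to $\log f$ when $f>0$.
\end{rem}

\section{Masses and slices}\label{sec:mass}

In this section we prove a lower bound for the mass of a positive Minkowski
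weight, and use it to compare a balanced polyhedral space with its
one-dimensional slices.

\begin{defn}
  A \emph{ball} of radius $R$ in $X$ is a relatively compact subset $B$ that
  is a union of connected components of $\iota^{-1}(\B_R)$. For $x\in X$, we
  denote by $B(x,r)$ the connected component of
  $\{y\mid|\iota(y)-\iota(x)|<r\}$ containing $x$. If $U$ is balanced and
  $B(x,r)\Subset U$, we set
  \begin{displaymath}
    \Theta(x,r)=\frac{\mu(B(x,r))}{\omega_n\,r^n}.
  \end{displaymath}
\end{defn}

A ball $B$ meets finitely many polyhedra $\sigma$, and for these
$\sigma\cap B=\sigma\cap\B_R$ by convexity. The sets $B(x,r)$ form a basis of
neighborhoods of $x$, and $B(y,r)\subset B(x,2r)$ for $y\in B(x,r)$. So for
$K\subset U$ compact there is $r>0$ such that all the $B(x,r)$, $x\in K$, lie
in one compact subset of $U$.

For an endomorphism $A$ of $E$ we set
$J_\sigma(A)=\det(P_\sigma A|_{E_\sigma})$. Inside an integral, $\sigma$
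stands for the polyhedron containing the variable point.

\begin{lem}\label{lem:stokes}
  Let $B$ be a ball of radius $R$ and $c\ge0$ a Minkowski weight on $B$ of
  dimension $k\ge1$. If $\Phi\colon E\to E$ is smooth and equals the identity
  outside a compact subset of $\B_R$, then
  \begin{displaymath}
    \int_BJ_\sigma(D\Phi)\,d\mu_c=\mu_c(B).
  \end{displaymath}
\end{lem}

\begin{proof}
  Set $\Psi=\Phi-I$ and $\Phi_t=I+t\Psi$. Given an orthonormal basis
  $e_1,\dots,e_k$ of $E_\sigma$, put $\phi_i=\langle\Phi_t,e_i\rangle$. Then
  $J_\sigma(D\Phi_t)\,d\vol_k=d\phi_1\wedge\dots\wedge d\phi_k$. The
  derivative of this form with respect to $t$ is the differential of
  \begin{displaymath}
    \sum_i(-1)^{i-1}\langle\Psi,e_i\rangle\,
    d\phi_1\wedge\dots\wedge\widehat{d\phi_i}\wedge\dots\wedge d\phi_k,
  \end{displaymath}
  a form that depends on the basis only through its orientation. We apply
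  Stokes' formula, choosing for each facet $\tau$ a basis with
  $e_1=v_{\sigma\setminus\tau}$ and with $e_2,\dots,e_k$ depending only on
  $\tau$. The contribution of $\tau$ to
  $\frac{d}{dt}\int_{\sigma\cap B}J_\sigma(D\Phi_t)\,d\vol_k$ is
  \begin{displaymath}
    -\int_{\tau\cap B}\big\langle\Psi\wedge\partial_{e_2}\Phi_t\wedge\dots
    \wedge\partial_{e_k}\Phi_t,\
    v_{\sigma\setminus\tau}\wedge e_2\wedge\dots\wedge e_k\big\rangle\,
    d\vol_{k-1}.
  \end{displaymath}
  This is linear in $v_{\sigma\setminus\tau}$, so these terms cancel by
  \eqref{eq:bal} when summed with the weights $c(\sigma)$. Hence
  $\int_BJ_\sigma(D\Phi_t)\,d\mu_c$ does not depend on $t$.
\end{proof}

\begin{prop}\label{prop:mass}
  Let $B$ and $c$ be as in Lemma~\ref{lem:stokes}, let $A$ be a positive
  definite symmetric endomorphism of $E$, and set
  \begin{displaymath}
    \Omega_A=\{y\in E\mid|Ay+y|+|Ay-y|<2R\}\subset\B_R.
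  \end{displaymath}
  Then
  \begin{displaymath}
    \int_{B\cap\iota^{-1}(\Omega_A)}J_\sigma(A)\,d\mu_c\le\mu_c(B).
  \end{displaymath}
\end{prop}

\begin{proof}
  Let $Q\subset\Omega_A$ be compact. We will find a map $\Phi$ as in
  Lemma~\ref{lem:stokes} that agrees with $A$ near $Q$ and satisfies
  $\langle D\Phi\,\xi,\xi\rangle>0$ everywhere for all $\xi\ne0$. Then
  $J_\sigma(D\Phi)>0$, and so
  $\int_{B\cap\iota^{-1}(Q)}J_\sigma(A)\,d\mu_c\le\mu_c(B)$. As $Q$ is
  arbitrary, this proves the statement.

  Set $M=(A-I)(A+I)^{-1}$, which has norm less than $1$. For
  $w=\frac12(Ay+y)$ we have
  \begin{displaymath}
    Mw=\tfrac12(Ay-y),\qquad w-Mw=y,\qquad w+Mw=Ay.
  \end{displaymath}
  Hence $\frac12(A+I)Q$ has a compact neighborhood $Q'$ on which
  $|w|+|Mw|<R$. Choose $R'<R$ and $\|M\|<\kappa<1$ such that
  $|Mw|<\kappa\,(R'-|w|)$ on $Q'$. The map that equals $M$ on $Q'$ and $0$ on
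  $E\setminus\B_{R'}$ is $\kappa$-Lipschitz. By Kirszbraun's theorem
  \cite{Kir}, it extends to a $\kappa$-Lipschitz map $E\to E$. Convolving with
  a radial mollifier of small support, we get a smooth $\kappa$-Lipschitz map
  $q$ that has compact support in $\B_R$ and equals $M$ near $\frac12(A+I)Q$.

  Since $\kappa<1$, the map $I-q$ is a diffeomorphism of $E$. Set
  $\Phi=(I+q)\circ(I-q)^{-1}$. It is the identity outside the support of $q$,
  and it equals $A$ near $Q$. Finally, writing $\xi=\zeta-Dq\,\zeta$ we get
  $D\Phi\,\xi=\zeta+Dq\,\zeta$, and so
  $\langle D\Phi\,\xi,\xi\rangle=|\zeta|^2-|Dq\,\zeta|^2>0$.
\end{proof}

Taking $A=(R/t)I$ we recover the monotonicity formula
\begin{equation}\label{eq:monotone}
  \frac{\mu_c(B\cap\iota^{-1}(\B_t))}{t^k}\le\frac{\mu_c(B)}{R^k}
  \qquad\text{for }0<t\le R,
\end{equation}
which is trivially true for $k=0$ as well.

\begin{defn}
  Suppose that $X$ is balanced and that $\iota$ is proper. The \emph{density}
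  of $X$ is
  \begin{displaymath}
    \Theta=\lim_{R\to\infty}\frac{\mu(\iota^{-1}(\B_R))}{\omega_nR^n}
    \in(0,+\infty].
  \end{displaymath}
\end{defn}

The limit exists by \eqref{eq:monotone} and does not depend on the origin. In
particular $\Theta\ge b(\sigma)$ for all $\sigma$. If $\Pi$ is finite, then
$\iota$ is proper and $\Theta=\sum_\sigma b(\sigma)\,\alpha(\sigma)<+\infty$,
where $\alpha(\sigma)$ is the proportion of the unit ball of $E_\sigma$ that
lies in the recession cone of $\sigma$.

For the rest of this section $U$ is balanced.

\begin{defn}\label{def:slice}
  Let $W\subset E$ be a subspace of dimension $n-1$ and $\pi$ the orthogonal
  projection onto it. The set $\Gamma=\iota^{-1}(W^\perp)$ is a
  \emph{transverse slice} if it only meets polyhedra $\sigma$ with
  $\pi(E_\sigma)=W$. For such a polyhedron we denote by $j_\sigma$ the product
  of the $n-1$ nonzero singular values of $\pi|_{E_\sigma}$.
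\end{defn}

A transverse slice is a locally finite graph. Its vertices lie in the relative
interior of polyhedra of dimension $n-1$, and its edges are the nonempty sets
$\Gamma\cap\sigma$ with $\dim(\sigma)=n$. We give such an edge the weight
$b(\sigma)j_\sigma$, and denote by $\mu_\Gamma$ the corresponding mass.

\begin{lem}\label{lem:slice}
  With these weights $\Gamma\cap U$ is balanced, and the restriction of a
  function in $\cW(U)$ lies in $\cW(\Gamma\cap U)$.
\end{lem}

\begin{proof}
  Consider a vertex lying in $\tau\cap U$. Since $\pi\colon E_\tau\to W$ is
  bijective, for each $\sigma\succ\tau$ there is a unique
  $u_\sigma\in v_{\sigma\setminus\tau}+E_\tau$ with $\pi(u_\sigma)=0$. The
  unit vector along the edge $\Gamma\cap\sigma$ is
  $e_\sigma=u_\sigma/|u_\sigma|$. The sum $\sum_\sigma b(\sigma)u_\sigma$ lies
  in $E_\tau\cap\ker(\pi)$, and so it vanishes.

  The map $\pi|_{E_\tau}$ factors through the orthogonal projection of
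  $E_\tau$ onto $E_\sigma\cap e_\sigma^\perp$, whose Jacobian is
  $\langle e_\sigma,v_{\sigma\setminus\tau}\rangle=1/|u_\sigma|$. Hence
  $j_\tau=j_\sigma/|u_\sigma|$, that is,
  \begin{displaymath}
    b(\sigma)\,j_\sigma\,e_\sigma=j_\tau\,b(\sigma)\,u_\sigma.
  \end{displaymath}
  This gives the balancing condition. It also shows that the weighted sum of
  the outgoing derivatives of $f\in\cW(U)$ at the vertex equals
  $j_\tau\sum_\sigma b(\sigma)\,\partial_{u_\sigma}f\le0$. As $f$ is concave
  on the edges, the second statement follows.
\end{proof}

\begin{thm}\label{thm:slice}
  Let $\Gamma$ be a transverse slice.
  \begin{enumerate}
  \item\label{slice1} If $B\subset U$ is a ball of radius $R$ and $0<s\le R$,
    then
    \begin{displaymath}
      \frac{\omega_{n-1}}{s}\int_{\Gamma\cap B\cap\{|z|<s\}}
      \Big(1-\frac{|z|^2}{R^2}\Big)^{\frac{n-1}2}
      \Big(1-\frac{|z|^2}{s^2}\Big)^{\frac{n-1}2}d\mu_\Gamma(z)
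      \le\frac{\mu(B)}{R^n}.
    \end{displaymath}
  \item\label{slice2} If $X$ is balanced and $\iota$ is proper, then
    $\mu_\Gamma(\{|z|<r\})\le2\,\Theta\,r$ for all $r>0$.
  \end{enumerate}
\end{thm}

\begin{proof}
  We apply Proposition~\ref{prop:mass} to $A_\lambda=\lambda\pi+a(I-\pi)$ with
  $a=R/s$, and let $\lambda\to+\infty$. Let $\sigma$ be an $n$-dimensional
  polyhedron meeting $\Gamma\cap B$, and let $s_1,\dots,s_{n-1}\in(0,1]$ be
  the nonzero singular values of $\pi|_{E_\sigma}$. Then
  \begin{displaymath}
    J_\sigma(A_\lambda)=a\prod_{i=1}^{n-1}\big(\lambda s_i^2+a(1-s_i^2)\big)
    \ge a\,\lambda^{n-1}j_\sigma^2.
  \end{displaymath}
  Let $S_\sigma\colon W\to E_\sigma$ be the right inverse of $\pi$ whose image
  is orthogonal to the edge $\Gamma\cap\sigma$. We parametrize the affine span
  of $\sigma$ by $y=z+\lambda^{-1}S_\sigma p$, with $z$ in the line containing
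  this edge and $p\in W$. The volume element is
  $\lambda^{1-n}j_\sigma^{-1}\,dz\,dp$, and so
  \begin{displaymath}
    J_\sigma(A_\lambda)\,d\mu\ge a\,b(\sigma)\,j_\sigma\,dz\,dp.
  \end{displaymath}

  Fix $p$ and a point $z\in B$ interior to the edge. For large $\lambda$ we
  have $y\in\sigma\cap B$. Moreover $y\to z$ and $A_\lambda y\to az+p$. So
  $y\in\Omega_{A_\lambda}$ for large $\lambda$, provided that $az+p$ lies
  inside the ellipsoid with foci $\pm z$ and major semiaxis $R$. Since
  $p\perp z$, this means that
  \begin{displaymath}
    \frac{|z|^2}{s^2}+\frac{|p|^2}{R^2-|z|^2}<1.
  \end{displaymath}
  Applying Fatou's lemma and integrating with respect to $p$, we obtain
  \eqref{slice1}.

  For \eqref{slice2}, set $m(t)=\mu_\Gamma(\{|z|<t\})$. By
  Lemma~\ref{lem:slice} and \eqref{eq:monotone}, the ratio $m(t)/t$ is
  nondecreasing. Call $m_\infty$ its limit. Take $B=\iota^{-1}(\B_R)$ in
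  \eqref{slice1} and let $R\to\infty$. With Fubini's theorem, this gives
  \begin{displaymath}
    \omega_n\Theta\ge\frac{\omega_{n-1}}{s}\int_{|z|<s}
    \Big(1-\frac{|z|^2}{s^2}\Big)^{\frac{n-1}2}d\mu_\Gamma
    =\int_{p\in W,\,|p|<1}\frac{m\big(s\sqrt{1-|p|^2}\big)}{s}\,dp.
  \end{displaymath}
  As $s\to\infty$, the last integral increases to
  $m_\infty\int\sqrt{1-|p|^2}\,dp=m_\infty\,\omega_n/2$. Hence
  $m(r)/r\le m_\infty\le2\Theta$.
\end{proof}

\section{Lipschitz constants}\label{sec:lip}

In this section we bound the gradient of a weakly concave function in terms of
its oscillation. Throughout, $U$ is a balanced open subset of $X$. We begin
with the case of curves.

\begin{lem}\label{lem:curve}
  Suppose that $n=1$. Let $x\in U$ be an interior point of an edge and $r>0$.
  Set $\rho=d(x,\cdot)$ and $D=\{\rho<r\}$, and assume that $D\Subset U$. Let
  $\psi\colon[0,r]\to\R$ be a $C^1$ function with $\psi(0)=1$ and $\psi(r)=0$.
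  If $f\in\cW(U)$ is nonnegative on $D$ and $v$ is a unit tangent vector at
  $x$, then
  \begin{displaymath}
    -\partial_vf(x)\le
    \Big(\frac1{b(x)}\int_D\psi'(\rho)^2\,d\mu-\frac1r\Big)f(x).
  \end{displaymath}
\end{lem}

\begin{proof}
  Put the origin at $\iota(x)$. Adding $x$ and the points of $\partial D$ as
  vertices, $\overline D$ becomes a finite graph. We use the following minimum
  principle: a continuous function $g$ on $\overline D$ that lies in
  $\cW(D\setminus\{x\})$ attains its minimum on $\{x\}\cup\partial D$. Indeed,
  at a minimum point in $D\setminus\{x\}$ the outgoing derivatives are
  nonnegative and their weighted sum is nonpositive. So they vanish and, by
  concavity, $g$ is constant near this point. Hence $g$ is minimal on a whole
  component of $D\setminus\{x\}$, and the closure of this component
  contains~$x$.

  Let $u$ minimize the energy $\cE(u)=\int_D(u')^2d\mu$ among the Lipschitz
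  functions on $\overline D$ with $u(x)=1$ and $u|_{\partial D}=0$. It is
  affine on the edges, and the weighted sum of its outgoing derivatives
  vanishes at every point of $D\setminus\{x\}$. Set
  $s_\pm=-\partial_{\pm v}u(x)$. Integrating by parts,
  \begin{equation}\label{eq:energy}
    b(x)\,(s_++s_-)=\cE(u)\le\cE(\psi\circ\rho)=\int_D\psi'(\rho)^2\,d\mu.
  \end{equation}
  The functions $f-f(x)\,u$ and $1-|\iota|/r-u$ lie in
  $\cW(D\setminus\{x\})$ and vanish at $x$. They are nonnegative on
  $\partial D$, because $f\ge0$ and $|\iota|\le\rho$. By the minimum principle
  they are nonnegative on $D$. Differentiating the first one at $x$ along $v$
  and the second one along $-v$, we get
  \begin{displaymath}
    -\partial_vf(x)\le s_+\,f(x)\qquad\text{and}\qquad s_-\ge1/r.
  \end{displaymath}
  Together with \eqref{eq:energy}, these inequalities give the statement.
\end{proof}

The next theorem is our main result. Like all the estimates below, it is
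stated for the class $\cW(U)$, and so it applies to weakly concave functions
by Proposition~\ref{prop:W}.

\begin{thm}\label{thm:main}
  Suppose that $X$ is balanced, that $\iota$ is proper and that
  $\Theta<+\infty$. Let $f\in\cW(U)$ be bounded below.
  \begin{enumerate}
  \item\label{main1} For almost every $x\in U$,
    \begin{displaymath}
      |\nabla f(x)|\le\Big(\frac{2\,\Theta}{b(x)}-1\Big)
      \frac{f(x)-\inf_Uf}{d(x,X\setminus U)}.
    \end{displaymath}
  \item\label{main2} If $b\ge b_0>0$ and $\Lambda=2\Theta/b_0-1$, then for
    every compact subset $K\subset U$,
    \begin{displaymath}
      \Lip_K(f)\le\Lambda\,\frac{\max_Kf-\inf_Uf}{d(K,X\setminus U)}.
    \end{displaymath}
  \end{enumerate}
\end{thm}

\begin{proof}
  We may assume that $\inf_Uf=0$. Fix an $n$-dimensional polyhedron $\sigma_0$
  and a unit vector $v\in E_{\sigma_0}$, and let $\pi$ be the orthogonal
  projection onto $W=E_{\sigma_0}\cap v^\perp$. The images under $\pi$ of the
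  countably many polyhedra $\sigma$ with $\pi(E_\sigma)\ne W$ form a null
  subset of $W$. So for almost every $x\in U\cap\relint(\sigma_0)$, once the
  origin is moved to $\iota(x)$, the slice $\Gamma=\iota^{-1}(W^\perp)$ is
  transverse. Its edge through $x$ has direction $v$ and weight $b(x)$, since
  $j_{\sigma_0}=1$.

  Let $0<r<d(x,X\setminus U)$, let $\rho$ be the distance to $x$ along
  $\Gamma$, and set $D=\{\rho<r\}$. We have $D\Subset U$, because $\iota$ is
  proper, and $\mu_\Gamma(D)\le2\Theta r$ by
  Theorem~\ref{thm:slice}\eqref{slice2}. By Lemma~\ref{lem:slice} we can apply
  Lemma~\ref{lem:curve} to $\Gamma$. With $\psi(t)=1-t/r$ it gives
  \begin{displaymath}
    -\partial_vf(x)\le\Big(\frac{2\,\Theta}{b(x)}-1\Big)\frac{f(x)}r.
  \end{displaymath}
  Letting $v$ run over a countable dense set of directions and $r$ tend to
  $d(x,X\setminus U)$, we get \eqref{main1}.

  Now let $x\in K$, $r<d(K,X\setminus U)$ and $\varepsilon>0$. Consider a
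  polygonal path of length $l<r$ from $x$ to a point $y$, parametrized by arc
  length. By \eqref{main1} and Remark~\ref{rem:polytopes}, the function
  $\log(f+\varepsilon)$ is Lipschitz along it, with derivative at least
  $-\Lambda/(r-t)$ at almost every time $t$. Integrating and letting
  $\varepsilon\to0$,
  \begin{displaymath}
    f(y)\ge(1-l/r)^\Lambda f(x)\ge(1-\Lambda\,l/r)\,f(x),
  \end{displaymath}
  where we used that $\Lambda\ge1$. Hence
  $f(x)-f(y)\le\Lambda f(x)\,d(x,y)/r$ when $d(x,y)<r$. For the other points
  $y\in K$ this inequality is clear, since $f(y)\ge0$. This proves
  \eqref{main2}.
\end{proof}

\begin{exmpl}\label{exm:sharp}
  The constants in Theorem~\ref{thm:main} are optimal. Given $\Lambda>1$,
  consider the rays of $\R^2$ spanned by
  \begin{displaymath}
    u_0=(0,1)\qquad\text{and}\qquad
    u_\pm=\big(\pm\sqrt{1-\Lambda^{-2}},-\Lambda^{-1}\big),
  \end{displaymath}
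  with weights $1$ and $\Lambda/2$ respectively. Their product with $\R^{n-1}$
  is a balanced hypersurface $X\subset\R^{n+1}$ with $2\Theta-1=\Lambda$. Set
  $U=\{y\in X\mid y_2>-1/\Lambda\}$ and $f=\min(y_2,2\varepsilon)$, which is
  the restriction of a concave function on $\R^{n+1}$. Near
  $x=\varepsilon u_0$ we have $|\nabla f|=1$, whereas the right-hand side of
  \eqref{main1} at $x$ is $(1+\Lambda\varepsilon)/(1+\varepsilon)$. This tends
  to $1$ as $\varepsilon\to0$. If $\Lambda\ge2$ we can take $b_0=1$, and for
  the segment $K=[0,x]$ the inequality \eqref{main2} reads
  $1\le1+\Lambda\varepsilon$. The constants stay optimal if $f(x)$ and
  $\max_Kf$ are replaced by $\sup_Uf=2\varepsilon$. For $\Lambda=1$, equality
  holds in \eqref{main1} for a linear function on a half-space of $\R^n$ where
  it is positive.
\end{exmpl}

\begin{exmpl}\label{exm:tropical}
  Let $X\subset\R^m$ be a tropical cycle of dimension $n$ with positive
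  integer multiplicities $m_\sigma$. It is balanced by the weights
  $b(\sigma)=m_\sigma\operatorname{covol}(E_\sigma\cap\Z^m)\ge1$. For a set
  $I$ of $n$ coordinates, the pushforward of $X$ by the projection $\pi_I$
  onto $\R^I$ is a multiple $d_I\,[\R^I]$, see \cite{AR}. Let $j_{\sigma,I}$
  be the Jacobian of $\pi_I|_{E_\sigma}$. Then $b(\sigma)j_{\sigma,I}$ is the
  multiplicity with which $\sigma$ contributes to this pushforward, and
  $\sum_Ij_{\sigma,I}^2=1$ by the Cauchy--Binet formula. Hence
  \begin{displaymath}
    \mu(X\cap\B_R)=\sum_I\sum_\sigma b(\sigma)\,j_{\sigma,I}
    \vol_n(\pi_I(\sigma\cap\B_R))\le\omega_nR^n\sum_Id_I.
  \end{displaymath}
  So Theorem~\ref{thm:main}\eqref{main2} holds with the constant
  $2\sum_Id_I-1$, however small or thin the polyhedra of $X$ are.
\end{exmpl}

We turn to the local estimate. Set $\gamma_n=4\,\omega_{n-1}/\omega_n$. In
terms of the Wallis integrals $I_n=\int_0^1(1-t^2)^{(n-1)/2}dt$ we have
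$\gamma_n=2/I_n$. Since $I_1=1$ and $I_n^2\ge I_nI_{n+1}=\pi/(2n+2)\ge1/n$ for
$n\ge2$, it follows that $\gamma_n\le2\sqrt n$.

\begin{thm}\label{thm:local}
  Let $f\in\cW(U)$. For almost every $x\in U$ and every $r>0$ such that
  $B(x,r)\Subset U$,
  \begin{displaymath}
    |\nabla f(x)|\le\Big(\frac{\gamma_n\,\Theta(x,r)}{b(x)}-1\Big)
    \frac{f(x)-\inf_{B(x,r)}f}{r}.
  \end{displaymath}
\end{thm}

\begin{proof}
  Let $v$, $\Gamma$, $\rho$ and $D$ be as in the proof of
  Theorem~\ref{thm:main}. Since $D$ is connected and $|z|\le\rho(z)$, we have
  $D\subset B(x,r)\Subset U$. Take
  \begin{displaymath}
    \psi(t)=\frac{\gamma_n}{2}\int_{t/r}^1(1-\theta^2)^{\frac{n-1}2}d\theta.
  \end{displaymath}
  By Theorem~\ref{thm:slice}\eqref{slice1} with $s=R=r$,
  \begin{displaymath}
    \int_D\psi'(\rho)^2d\mu_\Gamma\le\frac{\gamma_n^2}{4r^2}
    \int_D\Big(1-\frac{|z|^2}{r^2}\Big)^{n-1}d\mu_\Gamma
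    \le\frac{\gamma_n^2}{4r^2}\,\frac{\omega_n\,r\,\Theta(x,r)}{\omega_{n-1}}
    =\frac{\gamma_n\Theta(x,r)}r.
  \end{displaymath}
  We conclude by applying Lemma~\ref{lem:curve} to $f-\inf_{B(x,r)}f$ and
  varying $v$.
\end{proof}

\begin{exmpl}\label{exm:tree}
  The order $\sqrt n$ cannot be improved, even if all the weights are $1$. Let
  $n\ge2$, set $h=2/\sqrt{n-1}$, and let $e_0,\dots,e_n$ be an orthonormal
  basis of $\R^{n+1}$. We map a binary tree $T$ to $\R^{n+1}$. Generation $0$
  is the ray $\R_{\le0}\,e_0$, directed by $e_0$. For $1\le k\le n$, each edge
  of generation $k-1$ with direction $u$ is followed by two edges of
  generation $k$, with directions $\frac12u\pm\frac{\sqrt3}2e_k$. They have
  length $h$ if $k<n$, and they are rays if $k=n$. Then $X=T\times\R^{n-1}$ is
  balanced with $b=1$.

  The directions along a branch have positive scalar products, so
  $|z|^2\ge(k-1)h^2$ on generation $k\ge1$. In particular $|z|\ge2$ on
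  generation $n$, and
  \begin{displaymath}
    \frac{\mu(\iota^{-1}(\B_1))}{\omega_n}
    =\frac{\omega_{n-1}}{\omega_n}\int_{T\cap\{|z|<1\}}
    (1-|z|^2)^{\frac{n-1}2}dz
    \le\frac12+\frac{\sqrt n}{2}\,h\sum_{k\ge1}2^ke^{-2(k-1)}<5.
  \end{displaymath}
  Let $f$ be the pullback to $X$ of the function on $T$ with value $h$ at the
  first vertex and slope $-2^{-k}$ on generation $k$. Then $f\cdot b=0$, so
  $f$ is weakly concave, and $f\ge0$ outside generation $n$. Let $x$ tend to
  the origin within generation $0$, where $|\nabla f|=1$, and take $r=1$. We
  find that a constant $\gamma$ can replace $\gamma_n$ in
  Theorem~\ref{thm:local} only if $1\le5\gamma h$, that is, if
  $\gamma\ge\sqrt{n-1}/10$.
\end{exmpl}

Theorem~\ref{thm:local} implies the following Harnack inequality.

\begin{cor}\label{cor:harnack}
  If $U$ is connected and $K\subset U$ is compact, there is $C>0$ such that
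  $\max_Kf+\Lip_K(f)\le C\min_Kf$ for all nonnegative $f\in\cW(U)$. In
  particular, for any balanced $U$, the functions in $\cW(U)$ are locally
  Lipschitz continuous.
\end{cor}

\begin{proof}
  Enlarge $K$ so that it is connected, and let $K'$ be as in
  Remark~\ref{rem:polytopes}. For a small $r$, the ratio $\Theta(x,r)/b(x)$ is
  defined and bounded for almost all $x\in K'$. By Theorem~\ref{thm:local},
  $\log(f+\varepsilon)$ is Lipschitz on each polytope of $K'$, with a constant
  independent of $f$ and of $\varepsilon>0$. Since $K'$ is connected, this
  gives the first statement. For the second one, apply the first one to $f$
  plus a constant, on a small connected neighborhood of a given point.
\end{proof}

\section{Approximation by piecewise affine functions}\label{sec:approx}

In this section we approximate the functions in $\cW(U)$, for a balanced open
subset $U$. A weakly concave function need not be supported by affine
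functions on $E$, so we first approximate its directional derivatives. The
pieces are put together with the following lemma.

\begin{lem}\label{lem:glue}
  Let $\phi$ be a continuous function on a topological space $Z$. Let
  $(V_i)_i$ be a locally finite family of open subsets, and $h_i$ continuous
  functions on $\overline{V_i}$ with $h_i>\phi$ on $\partial V_i$. Suppose
  that the sets $\{z\in V_i\mid h_i(z)<\phi(z)\}$ cover $Z$. Then the function
  $h(z)=\min\{h_i(z)\mid z\in V_i\}$ satisfies $h<\phi$, and near each point
  $z_0$ it agrees with the minimum of the $h_i$ with $z_0\in V_i$.
\end{lem}

\begin{proof}
  Near $z_0$ only the finitely many indexes with $z_0\in\overline{V_i}$ occur.
  If $z_0\in\partial V_i$, then $h_i>\phi$ near $z_0$. So this index does not
  realize the minimum, because $h_j<\phi$ near $z_0$ for some $j$ with
  $z_0\in V_j$.
\end{proof}

By a \emph{balanced fan} we mean a balanced polyhedral space $Y$ with a finite
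complex whose polyhedra are cones with apex $0$ and have a common minimal
face. This face is a vector space, and it acts on $Y$ by translations.

For $x\in U$, the cones $\R_{\ge0}(\sigma-x)$ with $x\in\sigma$ glue to a
balanced fan $T_xX$, and $u\mapsto x+u$ identifies a neighborhood of its
origin with a neighborhood of $x$. For $f\in\cW(U)$ and $u\in T_xX$ we set
\begin{displaymath}
  D_xf(u)=\lim_{t\to0^+}\frac{f(x+tu)-f(x)}t.
\end{displaymath}
The quotients are monotone in $t$ and, by Corollary~\ref{cor:harnack}, they
are uniformly Lipschitz on bounded subsets for small $t$. So the limit is
finite and locally uniform. Hence $D_xf$ is a positively homogeneous function
in $\cW(T_xX)$, and $f(x+u)\le f(x)+D_xf(u)$ for small $u$.

\begin{prop}\label{prop:homog}
  Let $Y$ be a balanced fan of dimension $n$ and $L$ a vector subspace of its
  minimal face. Let $F\in\cW(Y)$ be positively homogeneous and $L$-invariant,
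  and $\varepsilon>0$. Then there is a piecewise linear $L$-invariant function
  $G\in\cW(Y)$ with $|G(z)-F(z)|\le2\varepsilon|z|$ for all $z\in Y$.
\end{prop}

\begin{proof}
  We use descending induction on $\dim(L)$, for all fans at once. If
  $\dim(L)\ge n-1$, then $F$ is already piecewise linear. So suppose that
  $\dim(L)\le n-2$, and consider the compact set
  \begin{displaymath}
    S=\{y\in Y\mid\iota(y)\perp L,\ |y|=1\}.
  \end{displaymath}

  For $y\in S$ set $\ell_y=\langle\iota(y),\iota(\cdot)\rangle$, and let $O_y$
  be the union of the relative interiors of the cones containing $y$. It is
  open in $Y$, and the inclusions $\sigma\subset\sigma+\R y$ identify it with
  an open subset of $T_yY$. By concavity and homogeneity,
  $F(y+tz)\ge F(y)+tF(z)$ for $z\in O_y$ and $t>0$. So $D_yF\ge F$ on $O_y$,
  with equality at $y$. Since $\iota$ is injective on each cone, there is
  $0<\eta<1$, depending on $y$, such that the closure of
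  \begin{displaymath}
    V_y=\{z\in S\cap O_y\mid\ell_y(z)>1-\eta\}
  \end{displaymath}
  is contained in $O_y$. Then $\ell_y=1-\eta$ on the boundary $\partial V_y$
  of $V_y$ in $S$.

  Homogeneity gives $D_yF(u+ty)=D_yF(u)+tF(y)$ for $t\in\R$. Hence the
  function $D_yF-F(y)\ell_y$ is invariant under $L+\R y$, which is a subspace
  of the minimal face of $T_yY$. By the induction hypothesis, there is a
  piecewise linear $L$-invariant function $G_y\in\cW(T_yY)$ with
  $|G_y(u)-D_yF(u)|\le\frac14\varepsilon\eta|u|$. Set
  \begin{displaymath}
    H_y=G_y-\varepsilon\,(1+\eta/2)\,\ell_y.
  \end{displaymath}
  Then $H_y(y)<F(y)-\varepsilon$ and $H_y\ge F-2\varepsilon$ on $V_y$, whereas
  on $\partial V_y$
  \begin{displaymath}
    H_y\ge F-\varepsilon\eta/4-\varepsilon(1+\eta/2)(1-\eta)>F-\varepsilon.
  \end{displaymath}
  By compactness, finitely many of the pairs $(V_y,H_y)$ satisfy the
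  hypotheses of Lemma~\ref{lem:glue} for $\phi=F-\varepsilon$ on $S$. We
  obtain a continuous function $G$ on $S$ with $F-2\varepsilon\le G\le F$. We
  extend it to $Y$ by homogeneity and $L$-invariance, with $G|_L=0$. This
  extension is continuous and satisfies the required bound.

  Near each point of $Y\setminus L$, the function $G$ is the minimum of some
  of the finitely many $H_y$, and so it lies in $\cW(Y\setminus L)$. It is
  also a continuous selection of finitely many linear functions. Hence it is
  linear on the cones of the subdivision cut out by the hyperplanes where two
  of them agree. Finally, $\dim(L)\le n-2$. So the segments that avoid $L$ are
  dense among the segments of each $n$-dimensional cone, and the points
  outside $L$ are dense in each $(n-1)$-dimensional cone. By continuity, both
  conditions of Definition~\ref{def:W} hold on the whole of $Y$.
\end{proof}

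\begin{thm}\label{thm:approx}
  Let $f\in\cW(U)$ and $\delta>0$. There is a locally piecewise affine
  function $h\in\cW(U)$ such that
  \begin{displaymath}
    f(y)-\delta\,(1+|y|^2)\le h(y)\le f(y)\qquad\text{for all }y\in U.
  \end{displaymath}
\end{thm}

\begin{proof}
  Set $\phi=f-\delta|\iota|^2$. For $x\in U$ choose $0<\eta\le1$ so small that
  $B(x,2\eta)$ is contained in $U$ and identifies with
  $\{u\in T_xX\mid|u|<2\eta\}$, and set $V_x=B(x,\eta)$. By
  Proposition~\ref{prop:homog} with $L=0$, there is a piecewise linear
  function $G_x\in\cW(T_xX)$ with
  $|G_x(u)-D_xf(u)|\le\frac14\delta\eta|u|$. The function
  \begin{displaymath}
    h_x(x+u)=f(x)+G_x(u)
    -\delta\,\big(|x|^2+2\langle\iota(x),\iota(u)\rangle+\eta^2/2\big)
  \end{displaymath}
  is piecewise affine and lies in $\cW(B(x,2\eta))$. It satisfies
  \begin{displaymath}
    (h_x-\phi)(x+u)\ge\delta\,\big(|u|^2-\eta|u|/4-\eta^2/2\big),
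  \end{displaymath}
  with equality for $u=0$. So $h_x-\phi$ is negative at $x$, positive on
  $\partial V_x$ and at least $-\delta$ on $V_x$.

  Exhaust $U$ by compact subsets $K_i\subset\operatorname{int}(K_{i+1})$,
  empty for $i\le0$. For $x$ in the compact set
  $K_i\setminus\operatorname{int}(K_{i-1})$ choose $V_x$ disjoint from
  $K_{i-2}$, and cover that set by finitely many of the sets
  $\{y\in V_x\mid h_x(y)<\phi(y)\}$. Varying $i$ we get a locally finite
  family. By Proposition~\ref{prop:W}, the function given by
  Lemma~\ref{lem:glue} has the required properties.
\end{proof}

\begin{cor}\label{cor:equal}
  For a function $f\colon U\to\R$, the following are equivalent:
  \begin{enumerate}
  \item $f$ is weakly concave,
  \item $f\in\cW(U)$,
  \item $f$ is a locally uniform limit of weakly concave, locally piecewise
    affine functions on $U$.
  \end{enumerate}
\end{cor}

\begin{proof}
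  Proposition~\ref{prop:W} and Theorem~\ref{thm:approx} show that (1) implies
  (2) and that (2) implies (3). The inequalities that define weak concavity
  pass to limits, so (3) implies (1).
\end{proof}

\begin{rem}
  In \cite{BBS}, a piecewise affine function on $U$ has to be defined on a
  polyhedral complex on the whole of $X$. When $U=X$, the function $h$ in
  Theorem~\ref{thm:approx} is of this kind: cut $\Pi$ into polytopes, and then
  cut each polytope into the domains of affinity of the concave function $h$.
  So the approximation question in \cite[Remark~5.15]{BBS} has a positive
  answer for weakly concave functions on a balanced polyhedral space.

  For an arbitrary $U$, one has to allow locally piecewise affine functions.
  If $U$ is the complement of a circle in $\R^2$, then $U$ is dense in every
  edge of every complex on $\R^2$. So a weakly concave piecewise affine
  function on $U$ extends to a concave function on $\R^2$. The function that
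  equals $0$ inside the circle and $1$ outside is weakly concave, but it is
  not a limit of such functions.
\end{rem}

\section{Integral estimates}\label{sec:int}

In this section we give estimates whose constants depend only on the
dimension. We keep assuming that $U$ is balanced, and write $t_+=\max(t,0)$.

\begin{thm}\label{thm:integral}
  Let $f\in\cW(U)$. For almost every $x\in U$ and every $r>0$ such that
  $B(x,r)\Subset U$,
  \begin{align}
    \label{eq:int1}
    b(x)\,|\nabla f(x)|&\le\frac{n+1}{\omega_{n-1}\,r^{n+1}}
    \int_{B(x,r)}(f(x)-f)_+\,d\mu,\\
    \label{eq:int2}
    b(x)\,|\nabla f(x)|&\le\frac{(n+2)^3}{2\,\omega_{n-1}\,r^{n+1}}
    \int_{B(x,r)}|f|\,d\mu.
  \end{align}
  For affine functions on $\R^n$, \eqref{eq:int1} is an equality.
\end{thm}

\begin{proof}
  By Theorem~\ref{thm:approx}, $f$ is the locally uniform limit of a sequence
  of locally piecewise affine functions $f_i\in\cW(U)$. For almost every $x$,
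  the function $f$ is differentiable at $x$ and each $f_i$ is affine near $x$.
  By concavity, $\nabla f_i(x)\to\nabla f(x)$ at these points
  \cite[Theorem~24.5]{Roc}. So we may assume that $f$ is locally piecewise
  affine, and affine near a point $x$ interior to an $n$-dimensional
  polyhedron. We may also assume that $\nabla f(x)\ne0$, $\iota(x)=0$ and
  $r=1$.

  Set $B=B(x,1)$ and $g=(f(x)-f)_+$. After cutting $\Pi$ by finitely many
  hyperplanes, $g$ is affine on each set $\sigma\cap B$. Since $-g\in\cW(U)$,
  the Minkowski weight $c=(-g)\cdot b$ on $B$ is nonnegative. Near $x$ it is a
  hyperplane through $x$ with weight $b(x)|\nabla f(x)|$. By
  \eqref{eq:monotone},
  \begin{equation}\label{eq:corner}
    \mu_c(B\cap\iota^{-1}(\B_t))\ge
    b(x)\,|\nabla f(x)|\,\omega_{n-1}\,t^{n-1}\qquad\text{for }0<t\le1.
  \end{equation}

  Let $\chi(y)=\chi(|y|)$ be a radial, nonincreasing function of class
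  $C^{1,1}$ on $E$ that vanishes outside $\B_1$, and denote by $\Delta_\sigma$
  the Laplacian of $\sigma$. We apply Green's formula on each $\sigma$ and sum
  with the weights $b(\sigma)$. The boundary terms
  $g\,\langle\nabla\chi,v_{\sigma\setminus\tau}\rangle$ cancel by
  \eqref{eq:bal}, and the remaining ones add up to $\int\chi\,d\mu_c$. With
  \eqref{eq:corner} we obtain
  \begin{equation}\label{eq:master}
    \int_Bg\,\Delta_\sigma\chi\,d\mu=\int_B\chi\,d\mu_c
    \ge b(x)\,|\nabla f(x)|\,\omega_{n-1}\int_0^1-\chi'(t)\,t^{n-1}dt.
  \end{equation}

  First take $\nabla\chi(y)=(1-\max(|y|,\varepsilon)^{-n})\,y$ on $\B_1$. For
  $\varepsilon<|y|<1$ we have
  \begin{displaymath}
    \Delta_\sigma\chi=n-n\,|y|^{-n}+n\,|y|^{-n-2}\,|P_\sigma y|^2\le n,
  \end{displaymath}
  and the same bound is clear for $|y|<\varepsilon$. As $\varepsilon\to0$, the
  last integral in \eqref{eq:master} tends to $\int_0^1(1-t^n)\,dt=n/(n+1)$.
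  Since $g\ge0$, this proves \eqref{eq:int1}.

  Next take $\chi(y)=(1-|y|^2)_+^2$. The last integral in \eqref{eq:master} is
  $8/((n+1)(n+3))$, and on $\B_1$
  \begin{displaymath}
    |\Delta_\sigma\chi|=\big|8\,|P_\sigma y|^2-4n\,(1-|y|^2)\big|\le4(n+2).
  \end{displaymath}
  Green's formula for a constant function gives
  $\int_B\Delta_\sigma\chi\,d\mu=0$. So we can replace $g$ by $g-f(x)_+$ on
  the left of \eqref{eq:master}. Since $|g-f(x)_+|\le|f|$, this proves
  \eqref{eq:int2}.

  The last statement holds because the integral of $(y_1)_+$ over the unit
  ball of $\R^n$ is $\omega_{n-1}/(n+1)$.
\end{proof}

\begin{cor}\label{cor:L1}
  For every compact subset $K\subset U$ there is $C>0$ such that, for every
  weakly concave function $f$ on $U$,
  \begin{displaymath}
    \|f\|_{C^0(K)}+\Lip_K(f)\le C\,\|f\|_{L^1(U,\mu)}.
  \end{displaymath}
\end{cor}

\begin{proof}
  Let $K'$ be as in Remark~\ref{rem:polytopes}. By \eqref{eq:int2}, the
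  Lipschitz constant of $f$ on each $n$-dimensional polytope $\sigma$ of $K'$
  is bounded by a fixed multiple of $\|f\|_{L^1}$. Since
  $\min_\sigma|f|\le\|f\|_{L^1}/\mu(\sigma)$, so is $\max_\sigma|f|$. The
  statement follows from that remark.
\end{proof}

\section{Polyhedral spaces without a balancing condition}\label{sec:unbal}

In this last section $X$ is an arbitrary Euclidean polyhedral space, not
necessarily balanced or of pure dimension. We determine when its concave
functions have the continuity properties of \cite{BBS}. The relevant condition
was introduced by Bieri and Groves \cite{BG} for polyhedral subsets of a
vector space.

\begin{defn}
  The space $X$ is \emph{totally concave} if, for every $x\in X$, the convex
  cone generated by the sets $\iota(\sigma)-\iota(x)$ with $x\in\sigma$ is a
  vector subspace of $E$.
\end{defn}

\begin{thm}\label{thm:unbalanced}
  The following conditions are equivalent:
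  \begin{enumerate}
  \item\label{u1} $X$ is totally concave,
  \item\label{u2} for every open subset $U$ and every compact subset
    $K\subset U$, there are a finite subset $Z\subset U$ and $C>0$ such that
    $\Lip_K(f)\le C\max_Z|f|$ for every concave function $f$ on $U$,
  \item\label{u3} every concave function on an open subset of $X$ is
    continuous,
  \item\label{u4} every continuous concave function on an open subset of $X$
    is locally Lipschitz continuous.
  \end{enumerate}
\end{thm}

\begin{proof}
  Clearly \eqref{u2} implies \eqref{u3} and \eqref{u4}. If \eqref{u1} fails at
  $x$, there is an affine function $\ell$ on $E$ that vanishes at $\iota(x)$,
  is nonnegative on the polyhedra containing $x$, and is not identically zero
  on them. The function $\sqrt\ell$ and the characteristic function of
  $\{\ell>0\}$ are concave on the half-space $\{\ell\ge0\}$. Their pullbacks
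  to a small neighborhood of $x$ show that \eqref{u4} and \eqref{u3} fail.

  It remains to prove that \eqref{u1} implies \eqref{u2}. For $\tau\in\Pi$,
  let $S_\tau$ be the union of the polyhedra containing $\tau$. We subdivide
  as in Remark~\ref{rem:polytopes}, so finely that $S_\tau\subset U$ for all
  the polytopes $\tau\subset K'$. Let $Z$ be the set of vertices of these
  $S_\tau$, and set $m=\max_Z|f|$. As $f$ is concave on each polytope
  contained in $U$, we have $f\ge-m$ on these $S_\tau$. We show by induction
  on the dimension that $f$ is $Cm$-Lipschitz, and hence bounded by $Cm$, on
  each polytope $\sigma\subset K'$. Here $C$ denotes varying constants that do
  not depend on $f$. This is enough by Remark~\ref{rem:polytopes}, and it is
  clear for vertices.

  Let $\dim(\sigma)\ge1$, let $\tau$ be a proper face of $\sigma$ and
  $x\in\relint(\tau)$. By \eqref{u1}, $\iota(x)$ lies in the relative interior
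  of the convex hull $Q_\tau$ of $\iota(S_\tau)$. For $p\in Q_\tau$, let
  $\widehat f(p)$ be the supremum of the sums $\sum_i\nu_if(x_i)$ over the
  convex combinations $p=\sum_i\nu_i\,\iota(x_i)$ with $x_i\in S_\tau$. This
  function is concave on $Q_\tau$, and $\widehat f(\iota(x))=f(x)$ because $f$
  is concave. Being finite at a point of the relative interior, $\widehat f$
  is finite everywhere and has a supergradient $\xi$ at that point, parallel
  to $Q_\tau$. Thus
  \begin{equation}\label{eq:support}
    f(y)\le f(x)+\langle\xi,\iota(y)-\iota(x)\rangle
    \qquad\text{for all }y\in S_\tau.
  \end{equation}
  By the induction hypothesis, $|P_\tau\xi|\le Cm$ and $|f(x)|\le Cm$. Let
  $p_\tau$ be the barycenter of $\iota(\tau)$. Since $f\ge-m$ on $S_\tau$,
  \eqref{eq:support} gives $\langle\xi,p-p_\tau\rangle\ge-Cm$ for all
  $p\in Q_\tau$. As $p_\tau$ lies in the relative interior of $Q_\tau$, we get
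  $|\xi|\le Cm$, uniformly in $x$.

  Therefore $f(y)-f(x)\le Cm\,|y-x|$ for all $x\in\partial\sigma$ and
  $y\in\sigma$. On a segment with both endpoints in $\partial\sigma$, the
  function $f$ is concave and satisfies this bound at both ends, and so it is
  $Cm$-Lipschitz. Any two points of $\sigma$ lie on such a segment, which
  completes the induction.
\end{proof}

\begin{exmpl}
  By \cite[Corollary~6.5]{BBS}, locally balanceable spaces satisfy the
  condition \eqref{u3}, and so they are totally concave. The converse is
  false, even in pure dimension. Let $\Sigma$ be a complete simplicial fan in
  $\R^3$ that is not projective \cite[\S3.4]{Ful}, and let $X$ be its
  $2$-skeleton. It is totally concave, because the rays of $\Sigma$, and those
  of its quotient along each ray, positively span their ambient spaces. A
  balancing condition near the origin would give the jumps of the gradient of
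  a strictly concave function on $\Sigma$, and there is no such function.
\end{exmpl}

\end{document}
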